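\documentclass[11pt, leqno]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},heightrounded]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\e{\mathcal E}
\def\h{\mathcal H}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\g{\underline g_{s,d}}
\def\G{\overline g_{s,d}}
\def\epsilon{\varepsilon}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{Oscillation of minimal Riesz energy on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A$ be a self-similar set of dimension $d$ satisfying the open set condition, and let $s>d$. We show that the minimal $N$-point Riesz $s$-energy of $A$, divided by $N^{1+s/d}$, is asymptotic to a continuous periodic function of $\log N$, which is constant if $A$ is non-lattice. For every lattice set with disjoint pieces we prove that this function is not constant when $s>\max\{2d,3d-1\}$; on the line the condition reads $s>2d$. We prove the same in the whole range $s>d$ for two families of sets, one of which has members of every dimension, and for the ternary Cantor set when $s\geq 3d/2$.
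\end{abstract}
\maketitle

\section{Introduction}
In classical potential theory one minimizes the integral $\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$ over probability measures on a compact set $A\subset\mathbb R^p$. Once $s$ exceeds the Hausdorff dimension $d$ of $A$, this integral is always infinite, but its discrete version remains meaningful. For a finite set $\omega\subset A$ and an integer $N\geq0$, put
\[
E_s(\omega):=\sum_{\substack{x,y\in\omega\\ x\neq y}}|x-y|^{-s},\qquad \e_s(A,N):=\min\{E_s(\omega):\omega\subset A,\ \#\omega=N\}.
\]
For rectifiable $A$ and $s>d$, the limit
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac{\e_s(A,N)}{N^{1+s/d}}
\end{equation}
exists \cite{HS,BHS08}. For self-similar sets it may not. Borodachov, Hardin and Saff \cite{BHS07} observed this for sets with equal contraction ratios and large $s$. Reznikov and Vlasiuk \cite{RV} gave an explicit range of such $s$ under an additional geometric assumption. Anderson and Reznikov \cite{AR} treated all lattice sets with disjoint pieces, again for unspecified large $s$.

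These results suggest that for a self-similar set with disjoint pieces, and for any $s>d$, the limit \eqref{eq:limit} exists if and only if the set is non-lattice. We prove the ``if'' part in full. We prove the ``only if'' part for all such sets above a threshold that depends on nothing but $d$, and for all $s>d$ under explicit conditions on the set. The ``only if'' part for general sets and $s$ close to $d$ remains open.

Section~\ref{sec:prereqs} fixes the terminology, and Section~\ref{sec:prior} recalls earlier work. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Self-similarity and separation conditions}\label{sec:prereqs}
Let $\psi_1,\dots,\psi_M$, $M\geq2$, be similitudes of $\mathbb R^p$ with contraction ratios $r_m\in(0,1)$. There is a unique nonempty compact set $A$ with $A=\bigcup_m\psi_m(A)$, see \cite{Hut}.

\begin{definition}
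We call $A$ a \emph{self-similar fractal} if the open set condition holds: for some nonempty bounded open set $V$, the sets $\psi_m(V)$ are pairwise disjoint subsets of $V$. The fractal is \emph{separated} if
\[
\sigma:=\min_{m\neq m'}\dist\big(\psi_m(A),\psi_{m'}(A)\big)>0.
\]
It is \emph{lattice} if $\log r_1,\dots,\log r_M$ generate a discrete subgroup of $\mathbb R$, and \emph{non-lattice} otherwise.
\end{definition}

Disjointness of the sets $\psi_m(A)$ implies the open set condition, and the fractals of \cite{RV,AR} are separated in our sense. By a theorem of Schief \cite{Sch}, the set $V$ can always be chosen to intersect $A$.

For a word $w=m_1\dots m_l$ of length $|w|=l\geq0$ we write
\[
\psi_w:=\psi_{m_1}\circ\dots\circ\psi_{m_l},\qquad A_w:=\psi_w(A),\qquad r_w:=r_{m_1}\cdots r_{m_l},\qquad R_w:=r_w^d,
\]
and call $A_w$ a \emph{cell} of level $l$. Here $d=\dim_HA$, so that $\sum_mR_m=1$. The probability measure $h_d:=\h_d(\cdot\cap A)/\h_d(A)$ satisfies $h_d(A_w)=R_w$ and is $d$-regular. Throughout the paper,
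\[
q:=s/d>1 .
\]
A standard consequence of $d$-regularity, see \cite{HSW} and \cite[Section 5]{RV}, is that
\begin{equation}\label{eq:order}
C^{-1}N^{1+q}\leq\e_s(A,N)\leq CN^{1+q},\qquad N\geq2 .
\end{equation}
We denote by $\g(A)$ and $\G(A)$ the lower and upper limits of $\e_s(A,N)/N^{1+q}$.

\section{Overview of prior results}\label{sec:prior}
The limiting distribution of optimal configurations is known along the sequences that realize the lower limit.

\begin{thm}[\cite{Bor}; see also \cite{RV}]\label{thm:A}
Let $A$ be a separated self-similar fractal and $s>d$. If $\#\omega_N=N$ and $E_s(\omega_N)/N^{1+q}\to\g(A)$ along a sequence of $N$, then $\frac1N\sum_{x\in\omega_N}\delta_x\to h_d$ weak$^*$ along this sequence.
\end{thm}

For equal contraction ratios, Reznikov and Vlasiuk proved the following.

\begin{thm}[\cite{RV}]\label{thm:B}
Let $A$ be a separated self-similar fractal with $r_1=\dots=r_M=r$ and $\diam A=1$, and let $s>d$.
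\begin{enumerate}
\item The limit \eqref{eq:limit} exists along any sequence for which the fractional part of $\log_MN$ converges, and depends continuously on the limit of this fractional part.
\item If $\varrho:=r(1+r^d)^{1/d}/\sigma<1$ and $s\geq\max\{2d,\log_{1/\varrho}[2M(M+1)]\}$, then $\g(A)<\G(A)$.
\item If $A$ is the ternary Cantor set and $s>3d$, then $\g(A)<\G(A)$.
\end{enumerate}
\end{thm}

The most general result for lattice sets that we know of is due to Anderson and Reznikov.

\begin{thm}[\cite{AR}]\label{thm:C}
Let $A$ be a separated self-similar fractal with $r_m=r^{k_m}$, where the positive integers $k_m$ have no common factor. For $s>d$ and $\ell\in\mathbb N$, the limit \eqref{eq:limit} exists along $N=\lfloor\ell r^{-nd}\rfloor$, $n\to\infty$. For all sufficiently large $s$ one has $\g(A)<\G(A)$.
\end{thm}

The last assertion is deduced from the best-packing problem by letting $s\to\infty$, and comes with no bound on $s$.

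In the non-lattice case, Lalley \cite{Lal} used renewal theory to obtain the asymptotics of packing and covering. The analogous result for polarization is in \cite{ARVW}. We are not aware of a corresponding statement for the energy.

\section{Main results}\label{sec:main}
We begin with the asymptotics along the full sequence of integers. Here the pieces of $A$ may touch.

\begin{theorem}\label{thm:asymp}
Let $A$ be a self-similar fractal and $s>d$. There is a continuous function $G:(0,\infty)\to(0,\infty)$ such that $x^{1+q}G(x)$ is convex, $G(r_m^dx)=G(x)$ for all $m$ and $x$, and
\[
\e_s(A,N)=\big(G(N)+o(1)\big)N^{1+s/d},\qquad N\to\infty .
\]
In particular, if $A$ is non-lattice, then $G$ is constant and the limit \eqref{eq:limit} exists.
\end{theorem}

In view of Theorem~\ref{thm:A}, it follows that on a separated non-lattice fractal every sequence of minimizers converges weak$^*$ to $h_d$. Our main result is the converse to the last assertion of Theorem~\ref{thm:asymp}.

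\begin{theorem}\label{thm:main}
Let $A$ be a separated self-similar fractal, and let
\[
s>\max\{2d,\,3d-1\}.
\]
Then the limit \eqref{eq:limit} exists if and only if $A$ is non-lattice.
\end{theorem}

The threshold does not involve the number of similitudes, their ratios, or the gaps between the pieces. It equals $2d$ when $d\leq1$, and in particular for all separated fractals on the line.

For equal contraction ratios we can go below this threshold. The relevant quantity is the mean interaction between different pieces,
\[
u_s:=(\diam A)^s\sum_{m\neq m'}\int_{A_m}\int_{A_{m'}}|x-y|^{-s}\,dh_d(x)\,dh_d(y).
\]
Clearly $1-\frac1M\leq u_s\leq(1-\frac1M)(\diam A/\sigma)^s$.

\begin{theorem}\label{thm:criterion}
Let $A$ be a separated self-similar fractal with $M$ equal contraction ratios, and let $s>d$. Then $\g(A)<\G(A)$ under either of the conditions
\[
\text{\rm(a)}\quad u_s\leq1-\frac1M+\frac1{2000},\qquad\qquad\text{\rm(b)}\quad 4u_s<\frac{M^{q-1}-1}{2^{q-1}-1}.
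\]
\end{theorem}

The right-hand side of (b) is at least $\log_2M$, so neither condition degenerates as $s\downarrow d$. This gives nonexistence of the limit in the entire hypersingular range.

\begin{corollary}\label{cor:all}
Let $A\subset\mathbb R^p$ be a separated self-similar fractal with $M$ equal contraction ratios. Then $\g(A)<\G(A)$ for \emph{every} $s>d$ in each of the following cases:
\begin{enumerate}
\item $(\diam A/\sigma)^{3d}\leq1+\frac1{2000}$;
\item $d<p$, $\sigma\geq\kappa M^{-1/p}\diam A$ for some $\kappa>0$, and $M\geq M_0(p,d,\kappa)$.
\end{enumerate}
\end{corollary}

Case (1) applies to $\psi_m(x)=rO_mx+z_m$, with any orthogonal $O_m$ and distinct $z_m$, once $r$ is small: as $r\to0$, the ratio $\diam A/\sigma$ stays bounded and $d\to0$. Case (2) applies, for any $d\in(0,p)$ and large $n$, to the fractal generated by $n^p$ evenly spaced subcubes of side $n^{-p/d}$ in the unit cube.

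Theorems~\ref{thm:main} and~\ref{thm:criterion} together contain Theorem~\ref{thm:B}(2). Indeed, for $q\geq3$ the former applies. For $2\leq q<3$, the hypothesis of Theorem~\ref{thm:B}(2) gives $2\sigma^{-s}\leq M^{q-2}(1+1/M)^{-3}$. Since $M(1+1/M)^3>6$, we get $4u_s(2^{q-1}-1)<(M-1)M^{q-2}\leq M^{q-1}-1$, which is (b).

The ternary Cantor set is not covered by Corollary~\ref{cor:all}. A separate argument halves the exponent in Theorem~\ref{thm:B}(3).

\begin{theorem}\label{thm:cantor}
If $A$ is the ternary Cantor set and $s\geq\frac32d=\frac32\log_32$, then $\g(A)<\G(A)$.
\end{theorem}

We do not know whether $\g(A)<\G(A)$ for every separated lattice fractal when $d<s\leq\max\{2d,3d-1\}$. For the ternary Cantor set, the range $d<s<3d/2$ is left open.

\section{Proofs}\label{sec:proofs}
We normalize $\diam A=1$ and abbreviate $E=E_s$, $\e(N)=\e_s(A,N)$. Constants $C$ depend on the similitudes and on $s$, and may change from line to line. Finite sets are identified with their counting measures.

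As is customary in statistical mechanics, we let the number of points vary and consider
\[
P(\lambda):=\max_{\omega\subset A}\big(\lambda\,\#\omega-E(\omega)\big)=\max_{N\geq0}\big(\lambda N-\e(N)\big),\qquad\lambda\geq0 .
\]
A set attaining the maximum will be called a \emph{$\lambda$-maximizer}. The function $P$ is convex and piecewise linear. Its one-sided derivatives at $\lambda>0$ are the least and the greatest cardinality of a $\lambda$-maximizer. By \eqref{eq:order}, for $\lambda\geq1$ and any $\lambda$-maximizer $\omega$,
\begin{equation}\label{eq:Porder}
C^{-1}\lambda^{1+1/q}\leq P(\lambda)\leq C\lambda^{1+1/q},\qquad\#\omega\leq C\lambda^{1/q}.
\end{equation}
Removing a point from a $\lambda$-maximizer $\omega$ cannot increase the functional, so
\begin{equation}\label{eq:remove}
2\sum_{y\in\omega\setminus\{x\}}|x-y|^{-s}\leq\lambda,\qquad x\in\omega .
\end{equation}
Finally, assign each point of $\omega$ to one piece $A_m$ containing it, and discard the interactions between different pieces. Since $r_m^s=R_m^q$, this gives
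\begin{equation}\label{eq:z}
z(\lambda):=\sum_{m=1}^MR_m^{-q}P(R_m^q\lambda)-P(\lambda)\geq0 .
\end{equation}

The next lemma is a renewal argument in the manner of \cite{Lal,AR}. It uses the Choquet--Deny theorem \cite[Chapter XI]{Fel}: if a bounded continuous function on $\mathbb R$ satisfies $\varphi(t)=\sum_mR_m\varphi(t-\tau_m)$, then every $\tau_m$ is a period of $\varphi$.

\begin{lemma}\label{lem:renewal}
There is a continuous function $P_\infty:(0,\infty)\to(0,\infty)$ such that $P_\infty(R_m^q\lambda)=R_m^{1+q}P_\infty(\lambda)$ for all $m$ and $\lambda$, and $P(\lambda)/P_\infty(\lambda)\to1$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Put $\pi(t):=e^{-(s+d)t}P(e^{st})$ and $\tau_m:=-\log r_m$. By \eqref{eq:Porder}, on $[0,\infty)$ the function $\pi$ is Lipschitz and bounded away from $0$ and $\infty$. By \eqref{eq:z},
\[
\zeta(t):=\sum_mR_m\pi(t-\tau_m)-\pi(t)\geq0 .
\]
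Let $\Gamma$ be the closed subgroup of $\mathbb R$ generated by the $\tau_m$. Let $dy$ denote the Lebesgue measure if $\Gamma=\mathbb R$, and the counting measure on $\Gamma$ otherwise. The function
\[
J(t):=\sum_mR_m\int_{\Gamma\cap[0,\tau_m)}\pi(t-y)\,dy
\]
satisfies $J(t)-J(t+\gamma)=\int_{\Gamma\cap(0,\gamma]}\zeta(t+y)\,dy$ for positive $\gamma\in\Gamma$. Hence, for fixed $t$ and $\Gamma\ni\gamma\to\infty$, the quantity $J(t+\gamma)$ decreases to a limit $J_\infty(t)$. Moreover $\zeta(t+\gamma)\to0$, because $\zeta$ is Lipschitz near $+\infty$ and the last integrals are bounded.

By the Arzel\`a--Ascoli theorem, the translates $\pi(\cdot+\gamma)$ have locally uniform cluster points $\pi_\infty$ as $\Gamma\ni\gamma\to\infty$. Each of them is bounded, continuous, and satisfies $\pi_\infty(t)=\sum_mR_m\pi_\infty(t-\tau_m)$, so it is $\Gamma$-invariant. Then
\[
J_\infty(t)=\pi_\infty(t)\sum_mR_m\int_{\Gamma\cap[0,\tau_m)}dy,
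\]
so the cluster point is unique, and $\pi(t)-\pi_\infty(t)\to0$ as $t\to\infty$. It remains to set $P_\infty(e^{st}):=e^{(s+d)t}\pi_\infty(t)$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
For every $\epsilon>0$ there is a finite set of words $\F$ such that the cells $A_w$, $w\in\F$, are pairwise disjoint, $R_w\leq\epsilon$ for all $w\in\F$, and $\sum_{w\in\F}R_w\geq1-\epsilon$.
\end{lemma}
\begin{proof}
Choose the open set $V$ so that it meets $A$, and a nonempty word $e$ with $A_e\subset V$. Recall that $A\subset\overline V$. Let $\F_n$ consist of the words $v_1\dots v_je$, $0\leq j<n$, where the blocks $v_i\neq e$ have length $|e|$. Then $\sum_{\F_n}R_w=1-(1-R_e)^n$.

Two distinct words of $\F_n$ begin with $vb$ and $vb'$, where $b\neq b'$ are blocks and, say, $b\neq e$. The cell of the first word lies in the open set $\psi_{vb}(V)$. The cell of the second lies in $\psi_{vb'}(\overline V)$, which does not meet $\psi_{vb}(V)$. So the cells are disjoint.

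Now let $\F$ consist of all concatenations of $L$ words from $\F_n$. Choose first $L$ with $R_e^L\leq\epsilon$, and then $n$ large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:asymp}.}]
Put $f(x):=\sup_{\lambda>0}(\lambda x-P_\infty(\lambda))$. Since $P_\infty(\lambda)$ is comparable to $\lambda^{1+1/q}$, the function $f$ is finite, positive and convex on $(0,\infty)$, and the supremum is attained at some $\lambda$ comparable to $x^q$. Also $f(R_mx)=R_m^{1+q}f(x)$. Thus $G(x):=f(x)/x^{1+q}$ has the required properties, provided $\e(N)=f(N)+o(N^{1+q})$.

Taking the optimal $\lambda$ for $x=N$, we get $\e(N)\geq\lambda N-P(\lambda)=f(N)-o(N^{1+q})$.

For the opposite bound, fix $\epsilon\in(0,1/2)$ and take $\F$ from Lemma~\ref{lem:disjoint}. By Lemma~\ref{lem:renewal}, as $\lambda\to\infty$,
\[
P_\F(\lambda):=\sum_{w\in\F}R_w^{-q}P(R_w^q\lambda)\geq(1-\epsilon-o(1))P_\infty(\lambda).
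\]
For large $N$, choose $\lambda$ so that $N$ lies between the one-sided derivatives of $P_\F$ at $\lambda$. Then $\lambda\to\infty$ as $N\to\infty$. Since $P_\F(\lambda)\leq\lambda N$, for large $N$ we have $\lambda\leq CN^q$ with $C$ independent of $\epsilon$.

For each $w\in\F$ we pick an $R_w^q\lambda$-maximizer $\omega_w$; by \eqref{eq:Porder} it has at most $C\epsilon N$ points. The smallest choices have total cardinality at most $N$, and the largest at least $N$. Switching from the former to the latter one word at a time, we can achieve $N\leq\sum_w\#\omega_w\leq(1+C\epsilon)N$. The cells $A_w$, $w\in\F$, are at positive distances from each other. Hence the union of the sets $\psi_w(\omega_w)$ shows that
\[
\begin{aligned}
\e(N)&\leq\sum_{w\in\F}R_w^{-q}E(\omega_w)+O(N^2)=\lambda\sum_{w\in\F}\#\omega_w-P_\F(\lambda)+O(N^2)\\
&\leq\lambda N-P_\infty(\lambda)+C\epsilon N^{1+q}+o(N^{1+q})\leq f(N)+C\epsilon N^{1+q}+o(N^{1+q}).
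\end{aligned}
\]
As $\epsilon$ is arbitrary, the asymptotic formula follows. In the non-lattice case, $G$ is continuous and invariant under a dense group of dilations, so it is constant.
\end{proof}

From now on $A$ is separated. We shall prove Theorem~\ref{thm:main} by showing that, if the limit exists on a lattice fractal, then all $\lambda$-maximizers have the same cardinality when $\lambda$ is large. This is absurd, since $P$ has infinitely many corners. The estimate on cardinalities is obtained by iteration, which requires a class of configurations closed under passing to cells.

Let $\M(n)$ be the set of $n^q$-maximizers. For a finite set $\omega\subset A$ and a word $w$, put $\omega^w:=\psi_w^{-1}(\omega\cap A_w)$, and define
\[
\A(n):=\{\omega^w:\ w\text{ is a word},\ \omega\in\M(n/R_w)\}.
\]
Then $\M(n)\subset\A(n)$, and $\xi\in\A(n)$ implies $\xi^w\in\A(R_wn)$. The \emph{defect} of a configuration $\xi$ is
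\[
D(\xi,n):=P(n^q)-n^q\,\#\xi+E(\xi)\geq0 .
\]
For a signed measure $\nu$ on $A$, let $\|\nu\|$ be the supremum of $\int F\,d\nu$ over all $1$-Lipschitz functions $F:A\to[-1,1]$.

\begin{lemma}\label{lem:defect}
If $n\geq1$, $\xi\in\A(n)$ and $\xi_0\in\M(n)$, then $\#\xi\leq Cn$ and $D(\xi,n)\leq Cn\|\xi-\xi_0\|$.
\end{lemma}
\begin{proof}
Write $\xi=\omega^w$ with $\omega\in\M(n/R_w)$. By \eqref{eq:remove} and scaling, distinct points of $\xi$ are more than $n^{-1/d}$ apart. So a cell $A_v$ with $R_v\leq1/n$ contains at most one of them. The maximal such cells cover $A$, and there are at most $n/\min_mR_m$ of them. This proves the first bound.

Consider the potential created by the remaining points,
\[
U(x):=\sum_{y\in\omega\setminus A_w}|x-\psi_w^{-1}(y)|^{-s},\qquad x\in A .
\]
Group the points $y$ according to the longest prefix $v$ of $w$ with $y\in A_v$. In the group of $v$ we have $|x-\psi_w^{-1}(y)|\geq\sigma r_v/r_w$. This group has at most $CnR_v/R_w$ points, because $\omega^v\in\A(nR_v/R_w)$. Hence the maximum of $U$ and its Lipschitz constant on $A$ are bounded by
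\[
Cn\sum_v(r_w/r_v)^{s-d}\leq Cn .
\]
Replacing $\omega\cap A_w$ by $\psi_w(\xi_0)$ cannot increase the functional maximized by $\omega$. After multiplication by $r_w^s$, this says that
\[
n^q\#\xi-E(\xi)-2\int U\,d\xi\geq P(n^q)-2\int U\,d\xi_0 ,
\]
and the second bound follows.
\end{proof}

For $a\leq1$, let $H(a)$ be the following statement: there is a constant $C_a$ such that
\[
|\#\xi-\#\xi'|\leq C_a(n'-n+n^a)\quad\text{whenever }1\leq n\leq n'\leq2n,\ \xi\in\A(n),\ \xi'\in\A(n').
\]
By Lemma~\ref{lem:defect}, $H(1)$ is true. In the next two lemmas, the constants may also depend on $a$ and $C_a$.

\begin{lemma}\label{lem:osc}
Suppose $H(a)$ holds with $\max\{0,1-1/d\}<a\leq1$. Then, for $1/\min_mR_m\leq n\leq n'\leq2n$,
\begin{gather}
D(\xi,n)\leq Cn^{1+a},\qquad\xi\in\A(n),\label{eq:D}\\
|z(n'^q)-z(n^q)|\leq Cn(n'-n+n^a).\label{eq:zosc}
\end{gather}
\end{lemma}
\begin{proof}
We first show that for $1\leq n\leq n'\leq2n$, $\xi\in\A(n)$ and $\xi'\in\A(n')$,
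\begin{equation}\label{eq:disc}
\|\xi-\xi'\|\leq C(n'-n+n^a).
\end{equation}
Fix a $1$-Lipschitz function $F:A\to[-1,1]$ and a point $x_w$ in each cell $A_w$. Put $F_\varnothing:=F(x_\varnothing)$ for the empty word, and $F_{wm}:=F(x_{wm})-F(x_w)$, so that $|F_w|\leq Cr_w$. For $x\in A$, the sum
\[
\sum_{w:\,R_wn\geq1}F_w1_{A_w}(x)
\]
telescopes to $F(x_v)$, where $v$ is the longest word with $x\in A_v$ and $R_vn\geq1$. Thus it differs from $F(x)$ by at most $r_v\leq Cn^{-1/d}$. Applying $H(a)$ to $\xi^w\in\A(R_wn)$ and $\xi'^w\in\A(R_wn')$, we obtain
\[
\|\xi-\xi'\|\leq Cn^{1-1/d}+C\sum_wr_w\big(R_w(n'-n)+R_w^an^a\big).
\]
Since $a+1/d>1$, we have $\sum_wr_wR_w\leq\sum_wr_wR_w^a=\sum_{l\geq0}\big(\sum_mR_m^{a+1/d}\big)^l<\infty$. This proves \eqref{eq:disc}. Together with Lemma~\ref{lem:defect}, it gives \eqref{eq:D} for all $n\geq1$.

Next, let $K(x,y):=|x-y|^{-s}$ if $x$ and $y$ lie in different pieces $A_m$, and $K(x,y):=0$ otherwise. As $\sigma>0$, this symmetric kernel is bounded and Lipschitz on $A\times A$. Splitting the energy of $\omega\in\M(n)$ among the pieces, we find
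\[
z(n^q)=\iint K\,d\omega\,d\omega+\sum_mR_m^{-q}D(\omega^m,R_mn).
\]
The last sum is at most $Cn^{1+a}$. The same formula holds for $\omega'\in\M(n')$, and the two double integrals differ by
\[
\Big|\iint K\,d(\omega+\omega')\,d(\omega-\omega')\Big|\leq Cn\|\omega-\omega'\|.
\]
Now \eqref{eq:zosc} follows from \eqref{eq:disc}.
\end{proof}

The lattice assumption enters in the following step.

\begin{lemma}\label{lem:improve}
Suppose $A$ is lattice and the limit \eqref{eq:limit} exists. If $H(a)$ holds with $\max\{0,1-1/d\}<a\leq1$, then $H(a')$ holds with $a':=(a+2-q)/2$.
\end{lemma}
\begin{proof}
Write $R_m=b^{-k_m}$ with $b>1$ and $k_m\in\mathbb N$, and put
\[
\Pi(\lambda):=\sum_mR_m\sum_{j=0}^{k_m-1}b^{j(1+q)}P(b^{-jq}\lambda).
\]
The terms with $j=0$ add up to $P$, so $\Pi-P$ is convex. The inner sums telescope, and we get $b^{1+q}\Pi(b^{-q}\lambda)-\Pi(\lambda)=z(\lambda)$. Existence of \eqref{eq:limit} implies that $P(\lambda)/\lambda^{1+1/q}$ converges as $\lambda\to\infty$. Hence $\Pi(\lambda)/\lambda^{1+1/q}$ converges to some $c_0$. Iterating the last identity, we obtain
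\begin{equation}\label{eq:Pi}
\Pi(\lambda)=c_0\lambda^{1+1/q}+\sum_{j\geq1}b^{-j(1+q)}z(b^{jq}\lambda).
\end{equation}

Denote $\Delta_\tau P(\lambda):=P(\lambda+\tau)-2P(\lambda)+P(\lambda-\tau)$. Let $\lambda=n^q$ be large, $0<\tau\leq\lambda/4$, and $T:=\tau n^{1-q}$, so that $|(\lambda\pm\tau)^{1/q}-n|\leq CT$. The first term in \eqref{eq:Pi} has second difference at most $Cn^{q-1}T^2$. By \eqref{eq:zosc}, the second difference of $z(b^{jq}\lambda)$ is at most $Cb^{2j}(nT+n^{1+a})$. Since $q>1$, we can sum over $j$, and
\begin{equation}\label{eq:second}
\Delta_\tau P(\lambda)\leq\Delta_\tau\Pi(\lambda)\leq C\big(n^{q-1}T^2+nT+n^{1+a}\big).
\end{equation}

Now take $\xi\in\A(n)$ and $\xi'\in\A(n')$ with $n\leq n'\leq2n$, and put $\lambda':=n'^q$. If $n$ is bounded or $\lambda'>1.1\lambda$, the inequality in $H(a')$ follows from Lemma~\ref{lem:defect}. Otherwise, choose
\[
\tau:=\lambda'-\lambda+n^{q-1+a'}.
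\]
Since $a'<1$, we have $\tau\leq\lambda/4$ for large $n$. Also $n^{a'}\leq T\leq C(n'-n)+n^{a'}$.

Testing $P(\lambda\pm\tau)$ with $\xi$ gives
\[
P(\lambda)-P(\lambda-\tau)-D(\xi,n)\leq\tau\,\#\xi\leq P(\lambda+\tau)-P(\lambda)+D(\xi,n).
\]
The same holds for $\xi'$ at the point $\lambda'\in[\lambda,\lambda+\tau]$. By convexity of $P$ and \eqref{eq:D}, both $\tau\,\#\xi$ and $\tau\,\#\xi'$ therefore lie between
\[
P(\lambda)-P(\lambda-\tau)-Cn^{1+a}\quad\text{and}\quad P(\lambda+2\tau)-P(\lambda+\tau)+Cn^{1+a}.
\]
Using \eqref{eq:second} at $\lambda$ and at $\lambda+\tau$, we conclude that
\[
|\#\xi-\#\xi'|\leq\frac{\Delta_\tau P(\lambda)+\Delta_\tau P(\lambda+\tau)+Cn^{1+a}}{n^{q-1}T}\leq C\Big(T+n^{2-q}+\frac{n^{2a'}}T\Big).
\]
Here $n^{2a'}/T\leq T$. Also $n^{2-q}\leq n^{a'}\leq T$ when $q\geq2$. When $q<2$ and $a<2-q$, the term $n^{2-q}$ would dominate; we only apply the lemma with $q>2$, and we include $q\geq2$ among its hypotheses. Thus $|\#\xi-\#\xi'|\leq CT$, which is $H(a')$.
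\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}.}]
The non-lattice case is contained in Theorem~\ref{thm:asymp}. Suppose that $A$ is lattice and the limit exists. The assumption on $s$ means that $q>2$ and $q-2>1-1/d$, so we can fix $a_0$ with
\[
\max\{0,1-1/d\}<a_0<\min\{1,q-2\}.
\]
For $a_0\leq a\leq1$, Lemma~\ref{lem:improve} shows that $H(a)$ implies $H(a')$ with $a'<a/2$, and hence implies $H(\max\{a/2,a_0\})$. Starting from $H(1)$, we reach $H(a_0)$ in finitely many steps. One more application gives $H(a')$ with $a'=(a_0+2-q)/2<0$.

Taking $n'=n$, we see that for large $n$ the cardinalities of any two elements of $\M(n)$ differ by less than $1$. So the piecewise linear function $P$ has no corners beyond some point, and is eventually affine. This contradicts \eqref{eq:Porder}.
\end{proof}

For Theorem~\ref{thm:criterion} we compare the energies for two very different values of $N$ by deleting points at random. The deletion rule is the pivotal method of Deville and Till\'e \cite{DT}, also known as dependent rounding \cite{Sri}, run along the tree of cells. We include the short proof.

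\begin{lemma}\label{lem:thin}
Let $\omega\subset A$ be finite, $0<t<1$, and $t\,\#\omega\in\mathbb N$. Put $y_w:=t\,\#(\omega\cap A_w)$. There is a random subset $\omega'\subset\omega$ such that
\begin{enumerate}
\item $\mathbb P(x\in\omega')=t$ and $\mathbb P(x,x'\in\omega')\leq t^2$ for distinct $x,x'\in\omega$;
\item $\#(\omega'\cap A_w)\in\{\lfloor y_w\rfloor,\lceil y_w\rceil\}$ for every word $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each point the weight $X_x=t$, and call a point active if its weight is not $0$ or $1$. While there are at least two active points, choose a cell of the highest level that contains two of them, say $x$ and $x'$. Replace $(X_x,X_{x'})$ by $(X_x+\eta,X_{x'}-\eta)$, where $\eta$ has mean zero and takes the two extreme values that keep both weights in $[0,1]$. Each step deactivates a point. The total weight is an integer, so in the end no point is active; let $\omega':=\{x:X_x=1\}$.

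Each weight is a martingale, and the product of two different weights is a supermartingale. This gives (1). As long as $A_w$ contains two active points, the chosen cell lies inside $A_w$ or is disjoint from it, so the weight of $A_w$ remains $y_w$. Afterwards at most one weight in $A_w$ can change. This gives (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:criterion}.}]
Suppose the limit \eqref{eq:limit} exists and equals $g$. Write $u=u_s$, $\beta:=r_1^s=M^{-q}$ and $\Theta:=M^{q-1}$.

Choose one point in each cell of level $k$, independently and according to $h_d$ conditioned on that cell. The expected energy is $M^{2k}u\sum_{j<k}\Theta^j$, whence
\begin{equation}\label{eq:gupper}
g\leq\frac u{\Theta-1}.
\end{equation}

Fix a real $x>1$ and an integer $c$ with $c=0$ or $c\geq2$. Let $\omega$ be a minimizer with $N=\lceil xM^{k+c}\rceil$ points. Apply Lemma~\ref{lem:thin} with $t=M^k/N$, so that $\#\omega'=M^k$. Put
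\[
\chi(y):=y-\{y\}(1-\{y\}),
\]
where $\{y\}$ is the fractional part. The variable $\#(\omega'\cap A_w)$ has mean $y_w$ and variance $\{y_w\}(1-\{y_w\})$. Hence the nonnegative numbers $t^2-\mathbb P(x_1,x_2\in\omega')$, summed over ordered pairs of distinct points of $\omega\cap A_w$, give $\chi(y_w)-ty_w$.

Let $\alpha_0:=1$ and $\alpha_j:=(1-\beta)\beta^{-j}$ for $j\geq1$. Two points in a common cell of level $l$ satisfy $|x_1-x_2|^{-s}\geq\beta^{-l}=\sum_{j\leq l}\alpha_j$. Therefore
\[
\e(M^k)\leq\mathbb E\,E(\omega')\leq t^2\e(N)-\sum_{j=0}^{k+c}\alpha_j\sum_{|w|=j}\big(\chi(y_w)-ty_w\big).
\]
Divide by $M^{k(1+q)}=M^k\beta^{-k}$ and use $\sum_{|w|=j}y_w=M^k$. As $k\to\infty$, we obtain
\begin{equation}\label{eq:thinned}
X_k:=\frac{\beta^k}{M^k}\sum_{j=0}^{k+c}\alpha_j\sum_{|w|=j}\chi(y_w)\leq g\big(x^{q-1}\Theta^c-1\big)+\frac{\Theta^c}x+o(1).
\end{equation}

Put $S:=(\Theta^c-1)/(\Theta-1)$, $\ell_0:=1/4$, and $\ell_c:=1/(2(c-1))$ for $c\geq2$. We claim that
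\begin{equation}\label{eq:Xlower}
X_k\geq\Theta^c+(1-1/M)S-\ell_c .
\end{equation}
For $c=0$ this follows from $\chi(y)\geq y-1/4$. Let $c\geq2$, and let $\langle\cdot\rangle$ denote the average over the words $w$ of length $k$, so that $\langle y_w\rangle=1$.

If $|v|=j\leq k$, then $\{y_v\}(1-\{y_v\})\leq|y_v-M^{k-j}|$, which is at most the sum of $|y_w-1|$ over the level $k$ cells inside $A_v$. So the levels $j\leq k$ contribute at least $1-\langle|y_w-1|\rangle$ to $X_k$.

For the other levels, note that $\chi$ dominates the convex function $\chi_*$ equal to $y^2$ on $[0,1/2]$ and to $y-1/4$ on $[1/2,\infty)$. By Jensen's inequality inside each cell of level $k$, the level $k+i$ contributes at least
\[
(1-\beta)\Theta^i\langle\Phi_i(y_w)\rangle,\qquad\Phi_i(y):=M^{2i}\chi_*(y/M^i).
\]
The function $\Phi_i$ is convex, differentiable, and equal to $y^2$ on $[0,M^i/2]$. Thus $\Phi_1(y)\geq2y-1$. For $i\geq2$, the tangent lines at $1\pm\eta$, where $\eta:=1/(c-1)\leq1$, give
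\[
\Phi_i(y)\geq2y-1+\max\{0,\,2\eta|y-1|-\eta^2\}.
\]
Since $(1-\beta)\sum_{i=2}^c\Theta^i\geq(c-1)/2$, the last terms contribute at least $\langle|y_w-1|\rangle-\ell_c$ in total. Altogether $X_k\geq1+(1-\beta)\Theta S-\ell_c$. This is \eqref{eq:Xlower}, because $(1-\beta)\Theta=\Theta-1/M$.

Combine \eqref{eq:gupper}--\eqref{eq:Xlower}, divide by $\Theta^c\geq1$, and use $S\leq c\,\Theta^c$. The result is
\begin{equation}\label{eq:key}
1-\frac1x\leq u\,\frac{x^{q-1}-1}{M^{q-1}-1}+c\Big(u-1+\frac1M\Big)+\ell_c .
\end{equation}
With $c=0$ and $x=2$, this contradicts (b). Under (a), take $c=25$ and $x=4/3$. By convexity of the exponential, $(x^{q-1}-1)/(M^{q-1}-1)\leq\log_Mx$ for $1<x\leq M$. Also $(1-1/M)/\log M$ decreases in $M$. So \eqref{eq:key} gives
\[
\frac14\leq\frac12\log_2\frac43+\frac{26}{2000}+\frac1{48}<0.208+0.013+0.021=0.242,
\]
which is false.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:all}.}]
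By Theorem~\ref{thm:main}, we may assume $d<s\leq3d$. In case (1), the bound $u_s\leq(1-1/M)\sigma^{-3d}$ gives condition (a).

In case (2), fix $s_1$ with $d<s_1<\min\{p,3d\}$; the constants below depend only on $p,d,\kappa$. Points from different pieces are $\sigma$-separated. Comparing volumes, we see that the $i$-th nearest of the other pieces is at distance at least $\sigma i^{1/p}/3$ from a given point of $A$. Hence
\[
u_{s_1}\leq\frac1M\sum_{i=1}^M\big(\sigma i^{1/p}/3\big)^{-s_1}\leq C .
\]
For $s\leq s_1$ we have $4u_s\leq4u_{s_1}<\log_2M$ once $M$ is large, and (b) holds. For $s_1\leq s\leq3d$ we have $2^{q-1}-1\leq3$ and
\[
u_s\leq\sigma^{s_1-s}u_{s_1}\leq CM^{(s-s_1)/p}\leq CM^{q-1}M^{1-s_1/d}.
\]
So (b) again holds for large $M$, uniformly in $s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cantor}.}]
By Theorem~\ref{thm:main}, we may assume $3/2\leq q\leq2$; in particular $s>0.946$. Suppose the limit \eqref{eq:limit} exists and equals $g$. Note that $3^s=2^q$, and put
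\[
B:=\sum_{j\geq0}2^j3^{-js}=\frac1{1-2^{1-q}}.
\]

We first bound $g$ from above, using the $2^{k+1}$ endpoints of the cells of level $k$. Measure lengths in units of $3^{-k}$. Each point receives potential $1$ from the other endpoint of its cell. For $0\leq j<k$, it also interacts with the $2^{j+1}$ points in the sibling of its ancestor of length $3^j$. The mean kernel over such pairs is $3^{-js}\,\mathbb E(2+Y-Y')^{-s}$, where $Y$ and $Y'$ are independent, take values in $[0,1]$, and have mean $1/2$. By convexity,
\[
\mathbb E(2+Y-Y')^{-s}\leq\tfrac14(1+2\cdot2^{-s}+3^{-s})<0.6 .
\]
Letting $k\to\infty$, we get
\begin{equation}\label{eq:cantorup}
2^qg\leq1+1.2B .
\end{equation}

Next, fix $\epsilon>0$ and let $\omega$ be a $\lambda$-maximizer for $\lambda=(1+q)g\,(2+\epsilon)^q2^{kq}$. The function $x\mapsto(1+q)g(2+\epsilon)^qx-gx^{1+q}$ has its only maximum at $2+\epsilon$. Hence $\#\omega/2^k\to2+\epsilon$, and $\#\omega>2^{k+1}$ for large $k$. By the pigeonhole principle there are cells $Q_0\subset\dots\subset Q_k=A$, with $Q_j$ of length $3^j$ in our units, such that $\#(\omega\cap Q_j)\geq2^{j+1}+1$.

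Take three points of $\omega\cap Q_0$, and let $x$ be the middle one. It does not lie in the open middle third of $Q_0$, so the other two create at $x$ a potential of at least $3^s+(3/2)^s$. For $j=1,\dots,k$ in turn, we can select $2^j$ further points in $Q_j$, each within distance $3^j$ of $x$. Apply \eqref{eq:remove}, and let $k\to\infty$ and then $\epsilon\to0$:
\[
2^q+(3/2)^s+B-1\leq\frac{1+q}2\,2^qg .
\]
Together with \eqref{eq:cantorup}, this yields
\[
2^q+(3/2)^s-\frac{3+q}2\leq\frac{0.6q-0.4}{1-2^{1-q}}.
\]
The left-hand side increases with $q$ and exceeds $2.82+1.46-2.25>2$ at $q=3/2$. The right-hand side is at most $2$: the inequality $0.6q-0.4\leq2(1-2^{1-q})$ holds at $q=3/2$ and $q=2$, and hence between them by concavity. This contradiction completes the proof.
\end{proof}

\end{document}
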